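# A short proof that the curvature Laplacian on an almost-Riemannian surface does not confine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beschastnyi, Boscain and Pozzoli proved that on a compact oriented step-two almost-Riemannian surface, and for $c\in[0,1/2)$, the operator $-\Delta+cK$ is essentially self-adjoint if $c=0$ and has infinite deficiency indices otherwise. We give a short elementary proof of both assertions. The first follows from the divergence theorem applied to $|u|^2$. The second follows from Green's formula applied to two explicit functions. That argument is local and treats all $c>0$ at once.

## 1. The result

An *almost-Riemannian structure* on a connected surface $M$ is a rank-two Euclidean vector bundle together with a bundle map to $TM$. The images $X_1,X_2$ of each local orthonormal frame are required to be bracket generating. The *singular set* $Z$ is the set where $X_1,X_2$ are linearly dependent. A point of $Z$ is a *Grushin point* if $X_1,X_2,[X_1,X_2]$ span the tangent plane there. The structure is *genuine* if $Z\ne\emptyset$, and *2-step* if every point of $Z$ is a Grushin point.

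On $M\setminus Z$ the fields $X_1,X_2$ are orthonormal for a Riemannian metric $g$, with area $\omega$, Gaussian curvature $K$ and Laplace–Beltrami operator $\Delta$. Fix a connected component $\Omega$ of $M\setminus Z$ and a real number $c$. We study
$$H=-\Delta+cK,\qquad D(H)=C_c^\infty(\Omega)\subset L^2(\Omega,\omega).$$

**Theorem.**

**(a)** *If $M$ is compact and the structure is genuine and 2-step, then $H$ is essentially self-adjoint for every $c\le 0$.*

**(b)** *If $\partial\Omega$ contains a Grushin point, then both deficiency indices of $H$ are infinite for every $c>0$.*

For a genuine 2-step structure, $\partial\Omega$ is a nonempty subset of $Z$, so (b) applies. The Theorem therefore contains the main theorem of Beschastnyi, Boscain and Pozzoli [BBP, Theorem 2]. That is the case of a genuine 2-step structure with $M$ compact and oriented and $0\le c<1/2$.

### Previous proofs

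*The self-adjoint case.* The case $c=0$ is due to Boscain and Laurent [BL], who use Kato's inequality and perturbation theory. It is quoted without proof in [BBP]. Prandi, Rizzi and Seri [PRS] and Nenciu and Nenciu [NN] prove general criteria by combining Hardy inequalities with Agmon estimates. As noted in [BBP], the criterion of [PRS] also covers $c<0$.

*The non-self-adjoint case.* For $0<c<1/2$, the proof in [BBP] finds the boundary decay of functions in $D(\overline H)$. It uses Hardy's inequality, the Kato–Rellich theorem, Fourier series and the known closure of the Bessel operator. It then builds functions violating this decay by the Frobenius method, with a separate logarithmic case at $c=3/8$. A further argument transfers the result from a cylinder to $M$.

Beschastnyi and Quan [BQ] later treated closed $\alpha$-Grushin manifolds by constructing a pseudodifferential calculus. In the present geometry their criterion covers all $c\neq0$, including $c\ge 1/2$.

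### What is new

The main contribution is the proof.

- For (a), a first-order differential inequality replaces the Hardy, Agmon and Kato estimates. The borderline value $c=0$ needs no extra work.
- For (b), we need no estimate on functions in $D(\overline H)$. We use two explicit functions whose weighted Wronskian is exactly $1$. No value of $c>0$ is exceptional, and there is no passage from a model to $M$.

As a by-product, (b) needs only one Grushin point. The surface may be noncompact, and $Z$ may have tangency points or worse singularities elsewhere. I do not know of an earlier statement in this generality. Unlike [BQ], we do not describe the domains of $\overline H$ and $H^*$.

The ingredients are classical. The proof of (a) is a Liouville argument in the spirit of Yau [Y]; see [HMW] for the link between Liouville properties and self-adjointness. The proof of (b) uses d'Alembert's reduction of order and Green's boundary form. Cutting off approximate solutions in the normal variable is an idea already used in [BBP], and [BQ] uses the boundary form to construct extensions.

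The proof occupies Sections 3 and 4. Section 5 is a supplement on noncompact surfaces.

## 2. Standard facts

**Coordinates.** We use the usual normal form [ABS], [BL, §2], from which [BBP] also starts. A proof, which does not need orientability, is included in the Appendix.

**(N1)** Near a Grushin point there are coordinates $(x,y)$ centred at that point in which $Z=\{x=0\}$ and
$$g=dx^2+f^{-2}dy^2,\qquad f=xe^{\phi(x,y)}, \tag{1}$$
with $\phi$ real and smooth across $x=0$.

**(N2)** Suppose the structure is genuine and 2-step, and $Z$ is compact. Then a closed tubular neighbourhood of $Z$ meets $\Omega$ in a collar $(0,\varepsilon]\times\Sigma$, where $\Sigma$ is a finite union of circles and $x=0$ corresponds to $Z$. Formula (1) holds on the collar, with $\phi$ smooth on $[0,\varepsilon]\times\Sigma$.

For $x>0$, formula (1) gives
$$\omega=\frac{dx\,dy}{f},\qquad \Delta u=f\,\partial_x\Big(\frac{u_x}{f}\Big)+f\,\partial_y(fu_y), \tag{2}$$
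$$K=-f\,\partial_x^2\Big(\frac1f\Big)=-\frac2{x^2}-\frac{2\phi_x}{x}+\phi_{xx}-\phi_x^2. \tag{3}$$

**Operators.** We also write $H$ for the differential expression $-\Delta+cK$. By the definition of the adjoint, $D(H^*)$ consists of the $u\in L^2$ with $Hu\in L^2$ in the sense of distributions on $\Omega$. We use von Neumann's basic results [RS, §X.1]:

- The deficiency indices $n_\pm=\dim\ker(H^*-\mu\mp i)$ do not depend on $\mu\in\mathbb R$. Both vanish exactly when $H$ is essentially self-adjoint.
- $\dim\big(D(H^*)/D(\overline H)\big)=n_++n_-$.
- $n_+=n_-$, because $H$ commutes with complex conjugation.

## 3. Proof of (a)

Take the collar (N2). For $0<t<\varepsilon$, the set $\Omega_t=\Omega\setminus\big((0,t)\times\Sigma\big)$ is a compact surface with boundary $\{x=t\}$ and outward unit normal $-\partial_x$. By (3), $K$ is bounded above on $\Omega$. Since $c\le0$, we can choose $\mu\in\mathbb R$ with $cK\ge\mu$.

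Let $u\in L^2$ satisfy $Hu=(\mu\pm i)u$. We must show that $u=0$. By interior elliptic regularity $u$ is smooth, and
$$\Delta|u|^2=2|\nabla u|^2+2(cK-\mu)|u|^2\ge0 .$$
The divergence theorem on $\Omega_t$ gives
$$F(t):=-\frac1t\int_{\{x=t\}}\partial_x\big(|u|^2\big)\,e^{-\phi}\,dy=\int_{\Omega_t}\Delta|u|^2\,\omega\ \ge\ 0 . \tag{4}$$
Put $m(t)=\int_{\{x=t\}}|u|^2e^{-\phi}\,dy$ and $C=\max|\phi_x|$. Then
$$m'(t)=-tF(t)-\int_{\{x=t\}}\phi_x|u|^2e^{-\phi}\,dy\le C\,m(t),$$
so $e^{-Ct}m(t)$ is nonincreasing. If $m(t_0)>0$ for some $t_0$, then $m\ge e^{-Ct_0}m(t_0)$ on $(0,t_0)$. This would give
$$\|u\|^2\ge\int_0^{t_0}m(t)\,\frac{dt}{t}=\infty .$$
Hence $u$ vanishes on the collar, and so $u\in C_c^\infty(\Omega)=D(H)$. A symmetric operator has no nonreal eigenvalue, so $u=0$. ∎

## 4. Proof of (b)

Take coordinates (N1) at a Grushin point of $\partial\Omega$, defined on a neighbourhood of $[-\varepsilon,\varepsilon]^2$. After replacing $x$ by $-x$ if necessary, $\Omega$ contains $R=(0,\varepsilon)\times(-\varepsilon,\varepsilon)$. By (2), on $R$ we have
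$$H=L-(f\partial_y)^2,\qquad Lu=-f\,\partial_x\Big(\frac{u_x}f\Big)+cKu .$$
The operator $L$ satisfies Lagrange's identity
$$\frac{v\,Lu-u\,Lv}{f}=-\partial_xW(u,v),\qquad W(u,v):=\frac{u_xv-uv_x}{f}. \tag{5}$$

### Step 1. Two functions with Wronskian 1

Let $s=1+\sqrt{1-2c}$, where the square root is imaginary if $c>1/2$. Since $c>0$,
$$1\le\sigma:=\operatorname{Re}s<2 .$$
In particular $2s-1\neq0$. Define
$$\gamma=\frac{s-2c}{2s-1},\qquad \psi=x^se^{\gamma\phi},\qquad \theta(x,y)=\psi(x,y)\int_x^\varepsilon\frac{f(t,y)}{\psi(t,y)^2}\,dt .$$
Write $r=\psi_x/\psi=s/x+\gamma\phi_x$. Using (3),
$$\frac{L\psi}{\psi}=-r_x-r^2+\Big(\frac1x+\phi_x\Big)r+cK
=\frac{2s-s^2-2c}{x^2}+\big(s-2c-(2s-1)\gamma\big)\frac{\phi_x}{x}+q,$$
where $q=(c-\gamma)\phi_{xx}+(\gamma-\gamma^2-c)\phi_x^2$ is bounded on $R$. Both singular terms vanish by the choice of $s$ and $\gamma$.

Since $(\theta/\psi)_x=-f/\psi^2$, we have $W(\psi,\theta)=1$. Then (5) gives $\psi L\theta=\theta L\psi$. Thus
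$$L\psi=q\psi,\qquad L\theta=q\theta,\qquad W(\psi,\theta)=1. \tag{6}$$

### Step 2. Cutting off gives elements of $D(H^*)$

Derivatives of $\psi$ and $\theta$ in $y$ fall only on exponentials of multiples of $\phi$, which are smooth up to $x=0$. So for $j=0,1,2$,
$$|\partial_y^j\psi|\le Cx^\sigma,\qquad
|\partial_y^j\theta|\le Cx^\sigma\int_x^\varepsilon t^{2-2\sigma}\,\frac{dt}t\le Cx^{2-\sigma}\log\frac\varepsilon x .$$
The last inequality uses $\sigma\ge1$. Since $0<\sigma<2$ and $\omega\le C\,dx\,dy/x$, all these functions belong to $L^2(R,\omega)$.

Fix a smooth real function $\chi(x)$, equal to $1$ near $0$ and to $0$ for $x\ge\varepsilon/2$. For $h\in C_c^\infty(-\varepsilon,\varepsilon)$ set
$$u_h=\chi(x)\,h(y)\,\psi,\qquad v_h=\chi(x)\,\overline{h(y)}\,\theta .$$
Extended by zero, these are smooth, square-integrable functions on $\Omega$. By (6),
$$Hu_h=q\,u_h+h\,[L,\chi]\psi-(f\partial_y)^2u_h .$$
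The first term is in $L^2$ because $q$ is bounded. The second is smooth with compact support in $\Omega$. The third is in $L^2$ by the bounds above, because $f$ and $f_y$ are bounded. The same reasoning applies to $v_h$. Hence $u_h,v_h\in D(H^*)$.

### Step 3. Green's formula

Consider the linear functional
$$B_h(w)=\int_\Omega\big(v_h\,Hw-w\,Hv_h\big)\,\omega,\qquad w\in D(H^*).$$
It vanishes on $C_c^\infty(\Omega)$ by integration by parts, and it is continuous in the graph norm. It therefore vanishes on $D(\overline H)$.

On the other hand, $W(u_h,v_h)=\chi^2|h|^2$ by (6). So (5) gives
$$\frac{v_h\,Hu_h-u_h\,Hv_h}{f}=-\partial_x\big(\chi^2|h|^2\big)+\partial_y\big(f\,(u_h\,\partial_yv_h-v_h\,\partial_yu_h)\big).$$
Integrating first in $y$ and then in $x$, we obtain
$$B_h(u_h)=\int|h(y)|^2\,dy .$$
Thus $u_h\notin D(\overline H)$ whenever $h\ne0$. The linear map $h\mapsto u_h$ therefore embeds the infinite-dimensional space $C_c^\infty(-\varepsilon,\varepsilon)$ into $D(H^*)/D(\overline H)$. Hence $n_+=n_-=\infty$. ∎

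## 5. Supplement: noncompact surfaces

Theorem 5 of [BBP], stated there without a separate proof, replaces compactness and orientability of $M$ by two assumptions: $Z$ is compact, and the structure is geodesically complete. The structure is still genuine and 2-step. The case $c>0$ of that theorem is contained in (b). For $c=0$ it suffices to insert Gaffney's cutoffs [G] into (4).

Choose a Riemannian metric on $M$ equal to $g$ outside a compact neighbourhood of $Z$. This metric is complete. Indeed, a geodesic with finite maximal time would eventually stay outside that neighbourhood and leave every compact set, contradicting the geodesic completeness of the structure. Hence there are $\eta_n\in C_c^\infty(M;[0,1])$, eventually equal to $1$ on each compact set, with $\sup|\nabla\eta_n|\to0$.

Let $u\in L^2$ satisfy $-\Delta u=\pm iu$, so that $\Delta|u|^2=2|\nabla u|^2$. Define $F(t)$ by the boundary integral in (4). For large $n$,
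$$F(t)=\int_{\Omega_t}\operatorname{div}\big(\eta_n^2\nabla|u|^2\big)\,\omega
\ge\int_{\Omega_t}\big(\eta_n^2|\nabla u|^2-4|u|^2|\nabla\eta_n|^2\big)\,\omega,$$
where we used $2a^2-4ab\ge a^2-4b^2$. Letting $n\to\infty$ gives
$$F(t)\ge\int_{\Omega_t}|\nabla u|^2\,\omega\ge0 .$$
As in Section 3, $F\geq0$ forces $u=0$ on the collar. Then $F=0$, so $\nabla u=0$ on $\Omega$. Since $\Omega$ is connected, $u=0$. ∎

## Appendix: the normal form

This is the usual construction of Fermi coordinates, as in [ABS, BL].

The cometric $g^*=X_1\otimes X_1+X_2\otimes X_2$ is smooth on all of $M$ and does not depend on the frame. Let $p$ be a Grushin point. Rotate the frame by a constant angle so that $X_2(p)=0$. In any chart, $\delta=\det(X_1,X_2)$ then satisfies
$$(X_1\delta)(p)=\det\big(X_1,[X_1,X_2]\big)(p)\ne0 .$$
So near $p$ the set $Z=\{\delta=0\}$ is a smooth curve, $\delta$ vanishes on it to exactly first order, and $g^*(d\delta,d\delta)>0$.

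The last inequality says that $Z$ is noncharacteristic for the eikonal problem
$$g^*(dx,dx)=1,\qquad x|_Z=0 .$$
The method of characteristics gives a smooth solution $x$ near $p$, unique up to sign. The vector field $N=g^*(dx,\cdot)$ satisfies $Nx=1$. Extend a coordinate $y$ on $Z$ by requiring $Ny=0$. In the chart $(x,y)$,
$$g^*=\partial_x\otimes\partial_x+G\,\partial_y\otimes\partial_y,\qquad G=\det g^*=\delta^2 .$$
Since $\delta/x$ is smooth and nonvanishing, $G=x^2e^{2\phi}$ with $\phi$ smooth. This proves (N1).

For (N2), note that $|x|$ and the flow lines of $N$ do not depend on the choice of sign, so they are defined on a whole neighbourhood of $Z$. Let $\widetilde Z$ be the double cover of $Z$ consisting of points with a choice of side. It is a finite union of circles. By compactness, for small $\varepsilon$, flowing away from $Z$ identifies $(0,\varepsilon]\times\widetilde Z$ with $\{0<|x|\le\varepsilon\}$. Take $y$ to be an angular coordinate on each circle, and let $\Sigma$ be the union of the circles whose collars lie in $\Omega$. The local computation above gives (1). ∎

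## References

[ABS] A. Agrachev, U. Boscain, M. Sigalotti, *A Gauss–Bonnet-like formula on two-dimensional almost-Riemannian manifolds*, Discrete Contin. Dyn. Syst. 20 (2008), 801–822.

[BBP] I. Beschastnyi, U. Boscain, E. Pozzoli, *Quantum confinement for the curvature Laplacian $-\Delta+cK$ on 2D-almost-Riemannian manifolds*, arXiv:2011.03300.

[BL] U. Boscain, C. Laurent, *The Laplace–Beltrami operator in almost-Riemannian geometry*, Ann. Inst. Fourier 63 (2013), 1739–1770.

[BQ] I. Beschastnyi, H. Quan, *Self-adjointness criteria and self-adjoint extensions of the Laplace–Beltrami operator on $\alpha$-Grushin manifolds*, arXiv:2305.08280.

[G] M. P. Gaffney, *A special Stokes's theorem for complete Riemannian manifolds*, Ann. of Math. 60 (1954), 140–145.

[HMW] B. Hua, J. Masamune, R. K. Wojciechowski, *Essential self-adjointness and the $L^2$-Liouville property*, arXiv:2012.08936.

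[NN] G. Nenciu, I. Nenciu, *Weak anisotropic Hardy inequality: essential self-adjointness of drift-diffusion operators on domains in $\mathbb R^d$, revisited*, arXiv:2205.10494.

[PRS] D. Prandi, L. Rizzi, M. Seri, *Quantum confinement on non-complete Riemannian manifolds*, J. Spectr. Theory 8 (2018), 1221–1280.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness*, Academic Press, 1975.

[Y] S.-T. Yau, *Some function-theoretic properties of complete Riemannian manifold and their applications to geometry*, Indiana Univ. Math. J. 25 (1976), 659–670.
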